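# Regenerating Fiber Links in the Quantum Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least energy that in-line devices must add to a fiber link to sustain the data rate of a conventional, fully amplified system. Nötzel and Rosati found numerically that a joint-detection receiver saves 55% of this energy on a 225 km link. We determine the form of the globally optimal gain profile in their model, and show that at high power the saving decays as $1/K$ on a link of $K$ segments. We then replace the amplifiers by regenerators that act on one pulse at a time. On the same link they save 81.7%, while no in-line device can save more than 81.9%. They save 71.1% without any joint detection. Finally, we prove a sharp scaling law. At high power, the best such regenerators together add $(1+o(1))\frac{\sqrt3}{2\pi e}\ln K$ times the sender's power budget, and the best ones based on heterodyne detection add four times as much.

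**Keywords:** Optical networks, Energy efficiency, Quantum receivers, Regeneration, Strong data processing

## 1 Introduction

We ask how far quantum detection can lower the energy supplied along a fiber link when the fiber, the station sites, the baud-rate, the power limit and the data rate are all fixed. We answer this first for linear amplifiers and then for general in-line devices.

### 1.1 Energy Savings with Linear Amplifiers

Nötzel and Rosati [1] observed that an optimal joint-detection receiver (OJDR) can match the rate of a fully amplified heterodyne link with lower amplifier gains. Using a gradient heuristic, they found a record saving of 55% among links where amplification doubles the rate. They left the global optimization of both rate and energy open. Jarzyna et al. [2] had noticed numerically that rate-optimal amplifiers run at maximum gain, and that amplifier noise erodes the advantage of the OJDR. Łukanowski et al. [3] found the same erosion with phase-sensitive amplifiers.

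We solve the rate problem and reduce the energy problem exactly to one variable. The 55% turn out to be optimal for linear amplifiers on the record link, so a larger saving there requires a different in-line device.

### 1.2 Beyond Linear Amplification

The idea of saving energy by regeneration is due to Antonelli et al. [4]. They use generalized on-off keying with photon counting, a binary format, whereas the record link of [1] carries 14 bits per pulse. The closest precedent for our construction is by Sorokina and Turitsyn [5]. For classical noise and square constellations with Gaussian weights, they showed in an approximate analysis that hard-decision regenerators beat linear amplification, with a squared symbol spacing logarithmic in the number of regenerators. Information loss in long cascades was studied for finite alphabets in [6] and at fixed power in [7]. The square-root measurement that we use is standard [8], and was applied to finite optical constellations in [9].

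Our regenerators come within 0.2 percentage points of the limit for arbitrary devices on the record link. For long links we prove that they are asymptotically optimal among all regenerators, over all constellations, measurements and decision rules. To our knowledge, this converse is new even for heterodyne regenerators.

## 2 Results

### 2.1 Communication System Model

The link has $K\ge2$ pure-loss segments of transmissivity $\eta=e^{-\alpha L/K}<1$, separated by $K-1$ stations. Let $P_0$ be the mean photon number per pulse leaving the sender, and $P_i$ that leaving station $i$. We require $P_i\le n$ for all $i$. There are no side channels and no pre-shared entanglement. As in [1], each station is charged for the energy it adds to the field:

$$E=\sum_{i=1}^{K-1}(P_i-\eta P_{i-1})_+ .\tag{1}$$

Logarithms are natural, and $g(x)=(x+1)\ln(x+1)-x\ln x$.

In [1], $P_0=n$ and station $i$ is a quantum-limited amplifier with gain $1\le G_i\le G_{\max}=\frac{1+n}{1+\eta n}$, so that $P_i+1=G_i(\eta P_{i-1}+1)$. The received signal has $\tau n$ photons, where $\tau=\eta^K\prod_iG_i$, and the received noise has $\nu=\eta P_{K-1}-\tau n$ photons. The spectral efficiencies (SE) with heterodyne detection and with an OJDR are [10]

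$$S_{\rm sh}=\ln\Big(1+\frac{\tau n}{1+\nu}\Big),\qquad S_{\rm ho}=g(\tau n+\nu)-g(\nu).$$

The baseline uses maximum gains and heterodyne detection. With $\ell:=(K-1)(1-\eta)$, its rate and energy are

$$R=\ln\frac{1+\eta n}{1+\eta n\,[1-(\eta G_{\max})^{K-1}]},\qquad E_{\rm sh}=\ell n.\tag{2}$$

The *saving* of a scheme that communicates reliably at rate $R$ is $1-E/E_{\rm sh}$. Note that $e^R/(\eta n)\to1/(1+\ell)$ as $n\to\infty$.

### 2.2 Maximizing spectral efficiency: amplifiers are fully on or off

**Result 1.** *For all $K,\eta,n$, the Holevo SE is maximized by running the first $j$ amplifiers at $G_{\max}$ and switching off the others, for some $j$:*

$$\max S_{\rm ho}=\max_{0\le j\le K-1}\Big\{g(\eta^{K-j}n)-g\big(\eta^{K-j}n\,[1-(\eta G_{\max})^j]\big)\Big\}.$$

This solves the problem called Holevo-SEGS in [1]. The proof is in Methods 5.1.1.

### 2.3 Minimizing energy consumption: linear amplifiers

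Let $E_{\rm lin}$ be the minimum of $E$ over gain profiles with $S_{\rm ho}\ge R$. This is the problem EGS of [1].

**Result 2.** *For all $K,\eta,n$, the minimum is attained by a profile*

$$P_i=\max\big\{\eta^in,\ \min\{P,\ \eta^{\,i+1-K}y\}\big\},\qquad \eta^{K-1}n\le y\le P\le n.\tag{3}$$

The power thus decays freely to a level $P$, is held there, and finally decays to $P_{K-1}=y$. For given $y$, both $E$ and $S_{\rm ho}$ are non-decreasing in $P$. Hence $P$ is the smallest level that meets the rate, and only the scalar $y$ remains to be optimized.

At high power we obtain explicit bounds. The function $t(x):=e^{g(x)-1}-x$ increases from $1/e$ to $1/2$. Put

$$F(t)=\Big(1-\frac{1-\eta-\sqrt{t-\eta}}{\ell}\Big)^2-\frac\eta\ell,\qquad \nu_*=\Big(\frac{(e^{-1}-\eta)(\ell+\eta)}{1-\eta}-\eta\Big)_+ .$$

**Result 3.** *Fix $K$ and $\eta\le1/4$. As $n\to\infty$, all limit points of $E_{\rm lin}/E_{\rm sh}$ lie in $[F(t(\nu_*)),F(1/2)]$. If subsequently $K\to\infty$, the saving is*

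$$\frac{2-\eta-\sqrt{2-4\eta}+o(1)}{\ell}.$$

For small $\eta$, the OJDR therefore saves about $2-\sqrt2\approx0.59$ of the energy of one amplifier on a long link. Results 2 and 3 are proved in Methods 5.1.2 and 5.1.3.

### 2.4 Minimizing energy consumption: arbitrary stations

Now let each station apply any quantum operation to arbitrarily long blocks of pulses. A standard cut-set argument (Methods 5.2) gives the benchmark.

**Result 4.** *Let $P^*=g^{-1}(R)/\eta$ and $P_i^*=\max\{P^*,\eta^in\}$. The infimum of $E$ over all senders, stations and receivers attaining rate $R$ is*

$$E_{\min}=\sum_{i=1}^{K-1}(P_i^*-\eta P_{i-1}^*).$$

The scheme that attains it places an OJDR and a full decoder at every active station. We now show that one can come very close without any in-line decoding.

### 2.5 Minimizing energy consumption: lattice regenerators

A *regenerator* applies a fixed single-mode measurement to each pulse. It then emits a coherent state whose amplitude is a fixed, possibly random, function of that outcome. It has no memory and no knowledge of the error-correcting code.

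Let $\Lambda\subset\mathbb C$ be the hexagonal lattice with minimum distance 1, and define

$$\Theta(\beta)=\sum_{\lambda\in\Lambda}e^{-\beta|\lambda|^2}=1+6e^{-\beta}+6e^{-3\beta}+6e^{-4\beta}+\dots,\qquad c=\frac{2\pi e}{\sqrt3}\approx9.8608 .$$

The sender uses symbols $\lambda\in\Lambda$ with probabilities proportional to $e^{-|\lambda|^2/\sigma}$. A symbol $\lambda$ is launched into segment $i$ so that it arrives as the coherent state $|d_i\lambda\rangle$. The next station estimates $\lambda$ and launches its estimate. The spacing $d_i$ may change between segments, so a station can read a sparse constellation and emit a dense, cheap one.

Let $v_i$ be the mean squared error of the estimate of $\lambda$ after segment $i$. For the square-root measurement (SRM), and for heterodyne detection with nearest-point decisions, we prove

$$v_{\rm srm}(d)\le\frac{\sum_\lambda|\lambda|^2e^{-d^2|\lambda|^2}}{4\,[2-\Theta(d^2/2)]},\qquad v_{\rm het}(d)\le\frac12\sum_\lambda|\lambda|^2\operatorname{erfc}\frac{d|\lambda|}{2}.\tag{4}$$

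The first bound requires $\Theta(d^2/2)<2$.

**Result 5.** *This scheme has powers $P_{i-1}=d_i^2(\sigma+v_1+\dots+v_{i-1})/\eta$. For any $\beta>0$, it achieves every rate below $\ln(c\sigma)-\Pi$, where*

$$\Pi=\begin{cases}\beta V+\ln\Theta(\beta),\quad V=\sum_{i\le K}v_i,&\text{single-symbol receiver},\\[2pt] \beta V+\ln\Theta(\beta)+\ln\Theta(d_K^2),\quad V=\sum_{i<K}v_i,&\text{OJDR}.\end{cases}\tag{5}$$

Here we omit corrections of order $e^{-13\sigma}$, which are below $10^{-500}$ for $\sigma\ge100$. The proof is in Methods 5.3.

Table 1 gives the savings for $n=10^7$ and $\alpha=0.05\,\mathrm{km}^{-1}$, on the record link of [1] and on a long-haul link.

| Stations | Receiver | 225 km, $K=2$ | 1100 km, $K=11$ |
|---|---|---|---|
| Arbitrary | Heterodyne | $\le50.1\%$ | |
| Optimal linear amplifiers | OJDR | $55.1\%$ | $5.8$ to $6.0\%$ (as $n\to\infty$) |
| SRM regenerators | SRM | $\ge71.1\%$ (A) | $\ge92.6\%$ (D) |
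| Heterodyne regenerators | OJDR | $\ge75.8\%$ (B) | |
| SRM regenerators | OJDR | $\ge\mathbf{81.7\%}$ (C) | |
| Arbitrary (Result 4) | Arbitrary | $\mathbf{81.9\%}$ | $96.7\%$ |

*Table 1. Savings at the baseline rate. The letters refer to Table 2.*

Result 5 also shows that heterodyne detection is not the optimal single-symbol receiver at high power, as was assumed in [1]. On one segment with $m\ge500$ received photons, the SRM with $d^2=5$ and $\beta=5.7$ achieves more than $\ln m+0.54$, against $\ln(1+m)$ for heterodyne detection. There is no conflict with the known optimality theorems, which concern Gaussian receivers [11] or Gaussian ensembles [12].

#### 2.5.1 Parameter Choices

All numbers are evaluations of the formulas above, and no simulation is involved. The 225 km link has $\eta n=36065.6$ and $e^R=18066.1$, or 14.14 bits per pulse. The 1100 km link has $\eta n=67379.5$ and $e^R=6163.7$.

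| Scheme | $\sigma$ | $d_i^2$, $i<K$ | $d_K^2$ | $V\le$ | $\beta$ | $\Pi\le$ | $\ln(c\sigma)-R\ge$ |
|---|---|---|---|---|---|---|---|
| A | 2100 | 17 | 5 | 0.0201 | 5.7 | 0.1345 | 0.1364 |
| B | 2500 | 14.4 | 3.52 | 0.0220 | 5.6 | 0.3088 | 0.3108 |
| C | 3700 | 9.7 | 1.81 | 0.0001 | 11 | 0.7007 | 0.7028 |
| D | 710 | 7 | 7 | 0.0184 | 5.8 | 0.1248 | 0.1273 |

*Table 2. In every row the last entry exceeds $\Pi$, so rate $R$ is attained, and all powers are below $n$.*

For example, in scheme C the station receives $9.7\cdot3700=35890$ photons and the receiver obtains $1.81\cdot(3700+v_1)\le6697.1$. Therefore

$$\frac{E}{E_{\rm sh}}\le\frac{6697.1/\eta-35890}{(1-\eta)n}<0.1828 .$$

Result 4, with $g^{-1}(R)\approx6645.7$, gives $E_{\min}/E_{\rm sh}\approx0.1813$. The optimal linear amplifier has $G\approx125.0$ against $G_{\max}\approx277.3$, which gives the ratio $0.449$.

## 3 Long Links in the Quantum Limit

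We now determine the best possible regenerators on long links. Let $E_{\rm q}$ be the infimum of $E$ at rate $R$ when every station is a regenerator. Let $E_{\rm het}$ be the same infimum when every station measures by heterodyne detection. In both cases the stations may differ from one another, and the sender and receiver are unrestricted.

**Result 6.** *For every fixed $\eta\in(0,1)$,*

$$\lim_{K\to\infty}\lim_{n\to\infty}\frac{E_{\rm q}}{n\ln K}=\frac{\sqrt3}{2\pi e},\qquad \lim_{K\to\infty}\lim_{n\to\infty}\frac{E_{\rm het}}{n\ln K}=\frac{2\sqrt3}{\pi e}.$$

*The inner limits may be read as either $\liminf$ or $\limsup$. Both values are attained by lattice regenerators with a single-symbol receiver.*

The proof is in Methods 5.4. Its idea is that symbols must stay far enough apart to survive $K$ measurements. At distance $d$, the smallest confusion probability decays as $e^{-d^2}$, while that of heterodyne detection decays as $e^{-d^2/4}$. The densest packing of the plane then fixes the energy.

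In this order of limits, Results 3, 4 and 6 give the total in-line energy to leading order:

| Stations | $E/n$ |
|---|---|
| Linear amplifiers, even with an OJDR | $(1-\eta)K$ |
| Heterodyne regenerators | $0.406\ln K$ |
| Quantum regenerators | $0.101\ln K$ |
| Arbitrary block processing | $1/e$ |

## 4 Discussion

We have raised the saving on the record link of [1] from 55% to 81.7% under the same energy accounting, and shown that less than 0.2 percentage points remain. The results have three implications for network design.

**1) Long links benefit most.** At high power the saving tends to zero with linear amplifiers, but it is $1-O(\ln K/K)$ with regenerators.

**2) Large savings do not need joint detection.** Scheme A measures one pulse at a time and outperforms the OJDR with an optimal amplifier.

**3) The quantum advantage survives a like-for-like comparison.** Part of our improvement is due to regeneration, which is classical. Result 6 isolates the quantum part: on long links it is 75% relative to the best heterodyne regenerators.

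**Limitations.** As in [1], the cost (1) counts only the energy added to the transmitted light. It omits local oscillators and electronics, which weigh more for regenerators than for amplifiers, so our figures are not wall-plug savings. Denying our regenerators any credit for the light they absorb would lower their entries in Table 1 by less than 0.4 points. We give no optical circuit for the SRM. Finally, Result 6 covers stations that measure and re-emit coherent light. Whether general single-mode quantum channels can avoid the factor $\ln K$ remains open.

## 5 Methods

### 5.1 Linear amplifiers

We use the powers as variables and enlarge the feasible set to

$$\mathcal P=\{\eta P_{i-1}\le P_i\le n,\ 1\le i<K\},\qquad P_0=n.$$

A non-increasing profile in $\mathcal P$ has $G_i\le(P_{i-1}+1)/(\eta P_{i-1}+1)\le G_{\max}$. It therefore suffices to find non-increasing optimizers in $\mathcal P$.

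Define the decreasing convex function $a(P)=\ln\frac{\eta P+1}{\eta(P+1)}$. Write $y=P_{K-1}$ and $m=\eta y$. Substituting $G_i=(P_i+1)/(\eta P_{i-1}+1)$ gives

$$\tau n=(m+\eta)w,\qquad w=\frac{n}{n+1}\exp\Big(-\sum_{i=0}^{K-2}a(P_i)\Big),\qquad E=(1-\eta)\sum_{i=1}^{K-2}P_i+y-\eta n.\tag{6}$$

For fixed $y$, the SE $S_{\rm ho}=g(m)-g(m-\tau n)$ increases with $w$. The powers are then confined to the box

$$\eta^in\le P_i\le u_i:=\min\{n,\eta^{\,i+1-K}y\}.\tag{7}$$

We also need two facts about $g$. With $b=g'(x)=\ln(1+1/x)$, the function

$$k(x):=-\frac{g''(x)}{g'(x)^2}=\Big(\frac{\sinh(b/2)}{b/2}\Big)^2$$

exceeds 1 and decreases in $x$. Consequently $t''=e^{g-1}g'^2(1-k)<0$. Since $t'(x)\to0$ as $x\to\infty$, the function $t$ is strictly increasing. Its limit is $1/2$ because $g(x)=1+\ln(x+\frac12)+O(x^{-2})$.

#### 5.1.1 Proof of Result 1

For fixed $y$, the profile $P_i=u_i$ lies in $\mathcal P$, is non-increasing and maximizes $w$. In this profile there is an index $j\ge1$ such that the earlier amplifiers run at $G_{\max}$, the later ones are off, and $P_j\in[\eta n,n]$. Both $m$ and $\nu$ are affine in $P_j$.

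For $S\ge0$, the condition $S_{\rm ho}\le S$ reads $\nu\ge h(m):=g^{-1}((g(m)-S)_+)$. Where $h>0$ we have $h\le m$, $h'=g'(m)/g'(h)>0$, and

$$(\ln h')'=g'(m)\,[k(h)-k(m)]\ge0 .$$

So $h$ is convex, and every sublevel set of $S_{\rm ho}$ in $P_j$ is an interval. The maximum is therefore attained at an endpoint, where amplifier $j$ is off or at $G_{\max}$. ∎

For the 225 km link, $S_{\rm ho}<R$ at $G=1$. The same interval property shows that the energy-optimal gain is the root of $S_{\rm ho}=R$, as used in Section 2.5.1.

#### 5.1.2 Proof of Result 2

The case $K=2$ is trivial, so let $K\ge3$. Take a minimizer $(Q_i)$ in the compact set $\mathcal P$, and let $y=Q_{K-1}$. For $i\le K-2$, let $P_i$ be a common level $P\in[0,n]$ clipped to the box (7). Choose $P$ so that $\sum_{i\le K-2}P_i=\sum_{i\le K-2}Q_i$, and set $P_{K-1}=y$.

Maxima and minima of sequences preserve the property $x_i\ge\eta x_{i-1}$, so the new profile lies in $\mathcal P$. It has the same energy. Clipping ensures $(a'(P_i)-a'(P))(Q_i-P_i)\ge0$, so convexity gives

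$$\sum_i[a(Q_i)-a(P_i)]\ge\sum_ia'(P_i)(Q_i-P_i)\ge a'(P)\sum_i(Q_i-P_i)=0 .$$

Thus $w$ has not decreased, and the new profile is also a minimizer.

Suppose that $y>P_{K-2}$, and replace both by their average. The profile stays in $\mathcal P$, the energy falls by $\eta(y-P_{K-2})/2$, and $m$ falls. By convexity of $a$, the quantity $S_{\rm sh}=-\ln(1-we^{-a(y)})$ does not decrease. Moreover,

$$S_{\rm ho}=\int_{\ln(1+m)-S_{\rm sh}}^{\ln(1+m)}\varphi(e^z-1)\,dz,\qquad\varphi(x)=(x+1)\ln(1+1/x),$$

where $\varphi$ is positive and decreasing. So $S_{\rm ho}$ does not decrease either, which contradicts minimality.

Hence $y\le P_{K-2}$ and the profile is non-increasing. If $P<y$, then $P_{K-2}=\eta^{K-2}n\ge y$, and raising $P$ to $y$ changes nothing. This gives (3). ∎

#### 5.1.3 Proof of Result 3

Put $p_i=P_i/n$ and $q=y/n$, all of which lie in $[\eta^K,1]$. Sums run over $1\le i\le K-2$. Expanding (6) gives, uniformly as $n\to\infty$,

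$$\nu\to q\Big[1+(1-\eta)\sum_i\frac1{p_i}\Big]-\eta,\qquad S_{\rm ho}-R\to\ln\frac{q(1+\ell)}{\nu+t(\nu)} .$$

Any limit of feasible profiles therefore satisfies

$$(1-\eta)\sum_i\frac1{p_i}+\frac{t(\nu)-\eta}{q}\le\ell.\tag{8}$$

Since $p_i\le1$ and $t\ge1/e$, this forces $q\ge(e^{-1}-\eta)/(1-\eta)$, and hence $\nu\ge\nu_*$. The Cauchy–Schwarz inequality, applied to (6) and (8), yields

$$(E/n+\eta)\,\ell\ge\Big[(K-2)(1-\eta)+\sqrt{t(\nu)-\eta}\Big]^2 .$$

This says $E/E_{\rm sh}\ge F(t(\nu))\ge F(t(\nu_*))$.

For the upper bound, take $p_i=p:=1-(1-\eta-\sqrt{1/2-\eta})/\ell$ and $q=p\sqrt{1/2-\eta}$. For $\eta\le1/4$ this is a non-increasing profile in $\mathcal P$, with $E/E_{\rm sh}=F(1/2)$. It satisfies (8) strictly because $t(\nu)<1/2$, so it is feasible for large $n$. Finally, $t(\nu_*)\to1/2$ as $K\to\infty$, which gives the stated saving. ∎

### 5.2 Arbitrary stations

All information passes through each segment. The Holevo bound and data processing therefore give $R\le g(\eta P_i)$ in the limit of long codes. Thus $P_i\ge P^*$ for every $i$.

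Set $\tilde P_0=n$ and $\tilde P_i=\max\{P_i,\eta\tilde P_{i-1}\}$. Then $\tilde P_i\ge P_i^*$ and $\tilde P_i-\eta\tilde P_{i-1}\le(P_i-\eta P_{i-1})_+$. The sum $\sum_i(\tilde P_i-\eta\tilde P_{i-1})$ increases in each $\tilde P_i$ with $i\ge1$, so $E\ge E_{\min}$.

Conversely, let the stations with $\eta^in\ge P^*$ do nothing. Let the others decode and re-encode at power $P^*$ with capacity-achieving codes for the pure-loss channel [10]. This proves Result 4. ∎

For the first row of Table 1, consider any heterodyne receiver. Its outcomes have differential entropy at most $\ln[\pi e(1+\eta P_{K-1})]$ per pulse. Given the message, they have at least $\ln\pi e$ per pulse, by the Wehrl–Lieb inequality [13]. So $\eta P_{K-1}\ge e^R-1$, which gives $E/E_{\rm sh}\ge0.499$ on the 225 km link.

### 5.3 Lattice regenerators

#### 5.3.1 Measurement errors

Write the Gram matrix of the states $|d\lambda\rangle$ as $\Gamma=I+A$. Then $|A_{\mu\lambda}|=f(\mu-\lambda)$, where $f(\lambda)=e^{-d^2|\lambda|^2/2}$ for $\lambda\neq0$ and $f(0)=0$. Hence $\|A\|\le r:=\|f\|_1=\Theta(d^2/2)-1<1$.

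The SRM projects onto the orthonormal vectors $|e_\mu\rangle=\sum_\lambda(\Gamma^{-1/2})_{\lambda\mu}|d\lambda\rangle$, which span the signal space. It returns $\mu$ on input $\lambda$ with probability $|(\Gamma^{1/2})_{\mu\lambda}|^2$. Lattice displacements and parity permute the signal states up to phases. The error $Z=\mu-\lambda$ is therefore symmetric and independent of $\lambda$.

Let $s=\||\lambda|f\|_2$. The triangle inequality gives

$$|\mu|\,|(A^j)_{\mu0}|\le j\,\big((|\lambda|f)*f^{*(j-1)}\big)(\mu).$$

By Young's inequality, the right side has $\ell^2$ norm at most $jsr^{j-1}$. Expanding $\Gamma^{1/2}=\sum_j\binom{1/2}{j}A^j$, we obtain

$$\sqrt{\mathbb E|Z|^2}\le s\sum_{j\ge1}j\Big|\binom{1/2}{j}\Big|r^{j-1}=\frac{s}{2\sqrt{1-r}} .$$

This is the first bound in (4).

Heterodyne detection adds Gaussian noise of variance $1/2$ per real dimension, so its decision error is also symmetric and independent of the symbol. An error $Z=\lambda\ne0$ requires a noise component of at least $d|\lambda|/2$ along $\lambda$. That has probability $\frac12\operatorname{erfc}(d|\lambda|/2)$, which gives the second bound.

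#### 5.3.2 Proof of Result 5

Poisson summation gives

$$\Theta(\beta)=\frac{2\pi}{\sqrt3\,\beta}\,\Theta\Big(\frac{4\pi^2}{3\beta}\Big).$$

Apply this identity and its derivative at $\beta=1/\sigma$. The sender's symbol $\xi_0$ then has $\mathbb E|\xi_0|^2=\sigma$ and $H(\xi_0)=\ln(c\sigma)$, up to $O(e^{-13\sigma})$.

The estimate after segment $i$ is $\xi_i=\xi_0+Z_1+\dots+Z_i$, with independent centred errors. This gives the stated powers and $H(\xi_i)\ge H(\xi_0)$. Gibbs' inequality, with the reference law $e^{-\beta|\lambda|^2}/\Theta(\beta)$, gives

$$H(\xi_i|\xi_0)\le\beta(v_1+\dots+v_i)+\ln\Theta(\beta).\tag{9}$$

Taking $i=K$ bounds $I(\xi_0;\xi_K)$ as claimed in the first line of (5).

For the OJDR, let $p$ be the law of $\xi_{K-1}$, let $d=d_K$, and let $\rho=\sum_\lambda p(\lambda)|d\lambda\rangle\langle d\lambda|$. The function $\tilde p(\lambda)=\langle d\lambda|\rho|d\lambda\rangle/\Theta(d^2)$ is a probability distribution on $\Lambda$. Jensen's and Gibbs' inequalities give

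$$S(\rho)=-\sum_\lambda p(\lambda)\langle d\lambda|\ln\rho|d\lambda\rangle\ge-\sum_\lambda p(\lambda)\ln[\Theta(d^2)\tilde p(\lambda)]\ge H(p)-\ln\Theta(d^2).$$

Given $\xi_0$, the received state is a mixture of pure states, so its entropy is at most $H(\xi_{K-1}|\xi_0)$. With (9), this bounds the Holevo information as claimed in the second line of (5). The link is memoryless, so the coding theorem with mean cost constraints [14] makes both rates achievable. ∎

### 5.4 The scaling law

#### 5.4.1 Achievability

Fix $\varepsilon>0$. On every segment take $d^2=(1+\varepsilon)\ln K$ for the SRM, or $d^2=4(1+\varepsilon)\ln K$ for heterodyne detection. By (4), $V=O(K^{-\varepsilon})$. Choosing $\beta=\ln K$ makes $\Pi\to0$, so rate $R$ is attained with $\sigma=(1+o(1))e^R/c$.

As $n\to\infty$, every $P_i/n$ tends to $(1+o(1))\,d^2/[c(1+\ell)]$, which is below 1 for large $K$. Hence $E/n\to(1+o(1))\,d^2/c$. Letting $\varepsilon\to0$ gives the upper bounds in Result 6.

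#### 5.4.2 Information that survives a measurement

We use three published facts.

(i) If any two output laws of a Markov kernel $X\to Y$ are within total variation distance $1-\gamma$, then $I(W;Y)\le(1-\gamma)I(W;X)$ for every Markov chain $W\to X\to Y$ [15, 7].

(ii) If two joint laws are at total variation distance $\theta$, the conditional entropies of an $N$-valued variable differ by at most $2\theta\ln N+g(\theta)$ [16].

(iii) A disc of radius $\varrho$ contains at most $\frac{2\pi}{\sqrt3}(\varrho/D)^2+\pi\varrho/D+1$ points with mutual distances at least $D$ (Oler's inequality [17]).

**Lemma.** *For each $\varepsilon\in(0,1)$ there is a non-decreasing function $\omega_\varepsilon$, with $\omega_\varepsilon(x)\to0$ as $x\to0$, for which the following holds. Let $W\to X\to Y$ be a Markov chain with $W$ finite-valued, $X\in\mathbb C$ and $\mathbb E|X|^2\le m$. Suppose that inputs at distance at most $(1+\varepsilon)D$ produce laws of $Y$ within total variation distance $1-\gamma<1$. Then*

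$$I(W;X)\le\ln\Big[c\Big(\frac{\sqrt m}{D}+3\Big)^2\Big]+\omega_\varepsilon\Big(\frac{I(W;X)-I(W;Y)}{\gamma}\Big).$$

*Proof.* **Clustering.** Tile the plane by squares of diameter $\varepsilon D$, and identify each square with its centre. Let $U$ be the square containing $X$. Scan the squares of positive probability in order of non-increasing probability. Call a square a *leader* if it is at distance at least $D$ from all earlier leaders. Otherwise, assign it to an earlier leader at distance less than $D$.

Each leader and the squares assigned to it form a cluster. A cluster has at most $N$ squares, where $N$ depends only on $\varepsilon$, and its leader is its most probable square.

Let $J$ be the leader of $U$. Put $T=U$ if $U\ne J$. If $U=J$, draw $T$ uniformly from the cluster, using fresh randomness. Since the leader is most probable,

$$\Pr(U=J\mid J,T)\ge\frac1{N+1}.\tag{10}$$

With $\Delta:=I(W;X|J,T)$, the chain rule gives

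$$I(W;X)=I(W;J,T)+\Delta\le H(J)+I(W;T|J)+\Delta.\tag{11}$$

We bound the three terms on the right.

**The term $\Delta$.** Given $(J,T)$, the variable $X$ lies in the union of the squares $J$ and $T$. This set has diameter at most $(1+\varepsilon)D$. By (i), $I(W;Y)\le I(W;J,T)+(1-\gamma)\Delta$. Comparing with (11),

$$\Delta\le[I(W;X)-I(W;Y)]/\gamma .$$

**The term $I(W;T|J)$.** For a leader $j$, let $Q_j$ be the law of $W$ given $U=j$. It does not change under further conditioning on $T$. Let $Q_{j,t}$ be the law of $W$ given $(J,T)=(j,t)$, and put $\theta=\mathbb E\,\mathrm{TV}(Q_J,Q_{J,T})$. By (10) and the inequalities of Pinsker and Jensen,

$$\Delta\ge I(W;U|J,T)\ge\frac{\mathbb E\,\mathrm{KL}(Q_J\|Q_{J,T})}{N+1}\ge\frac{2\theta^2}{N+1}.$$

Draw $W'$ from $Q_J$, independently of $T$ given $J$. The laws of $(J,T,W)$ and $(J,T,W')$ are at distance $\theta$, and $H(T|J,W')=H(T|J)$. Label $T$ by its index within the cluster. Then (ii) gives $I(W;T|J)\le2\theta\ln N+g(\theta)$.

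**The term $H(J)$.** Since $|J-X|\le2D$, we have $\mathbb E|J|^2\le z^2$ with $z=\sqrt m+2D$. Let $\varrho$ be a random radius with $\Pr(\varrho\ge x)=e^{-x^2/z^2}$, so that $\mathbb E\varrho^2=z^2$ and $\mathbb E\varrho\le z$. Averaging (iii) over $\varrho$ bounds the sum over leaders:

$$\sum_je^{-|j|^2/z^2}\le\frac{2\pi}{\sqrt3}\frac{z^2}{D^2}+\frac{\pi z}{D}+1\le\frac{2\pi}{\sqrt3}\Big(\frac zD+1\Big)^2 .$$

Gibbs' inequality now gives $H(J)\le1+\ln\sum_je^{-|j|^2/z^2}\le\ln[c(\sqrt m/D+3)^2]$.

The lemma follows with $\omega_\varepsilon(x)=x+2\theta_x\ln N+g(\theta_x)$, where $\theta_x=\sqrt{(N+1)x/2}$. ∎

#### 5.4.3 Converse

Consider reliable codes of rate $R$ on a link of regenerators, with $K\ge4$. For $i\ge2$, let $X_i$ be the coherent amplitude arriving at the end of segment $i$ in a uniformly chosen time slot. Then $\mathbb E|X_i|^2=\eta P_{i-1}$. Let $Y_i$ be the outcome at station $i$, so that $X_i\to Y_i\to X_{i+1}$.

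The map from $X_2$ to $X_K$ is a classical memoryless channel. For long enough codes, Fano's inequality and concavity of mutual information give $I(X_2;X_K)>R-1/K$. We can therefore choose a finite quantization $W$ of $X_2$ such that

$$I(W;X_i)\ge R-1/K\qquad(2\le i\le K).$$

Put $\delta_i=I(W;X_i)-I(W;X_{i+1})\ge0$. By data processing, $I(W;X_i)-I(W;Y_i)\le\delta_i$. The Holevo bound gives $I(W;X_3)\le g(\eta n)$. Also $g(\eta n)-R\to1+\ln(1+\ell)$ as $n\to\infty$. Hence, for large $n$,

$$\sum_{i=3}^{K-1}\delta_i\le2+\ln K .$$

Fix $\varepsilon\in(0,1/2)$, and call an index $3\le i<K$ *good* if $\delta_i\le K^{\varepsilon-1}$. At most $K^{1-\varepsilon}(2+\ln K)=o(K)$ indices are not good.

Next we choose $D$, writing $D'=(1+\varepsilon)D$.

- *Arbitrary measurements.* Coherent states at distance at most $D'$ have trace distance at most $\sqrt{1-e^{-D'^2}}\le1-\frac12e^{-D'^2}$. With $D'^2=(1-2\varepsilon)\ln K$, we may take $\gamma=\frac12K^{2\varepsilon-1}$.
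- *Heterodyne detection.* The outcome laws are within total variation distance $1-\operatorname{erfc}(D'/2)$. With $D'^2=4(1-2\varepsilon)\ln K$, we may take $\gamma=K^{2\varepsilon-1-o(1)}$.

In both cases $\delta_i/\gamma\le K^{-\varepsilon+o(1)}$ for every good $i$. The lemma yields

$$R\le\ln\Big[c\Big(\frac{\sqrt{\eta P_{i-1}}}{D}+3\Big)^2\Big]+o(1).$$

Here $o(1)$ vanishes as $K\to\infty$, and it is independent of $n$, of $i$ and of the scheme.

As $n\to\infty$ we have $e^R\sim\eta n/(1+\ell)$, so the constant 3 becomes negligible. Every good index then satisfies $P_{i-1}/n\ge(1-o(1))\,D^2/[c(1+\ell)]$. By (1), $E\ge(1-\eta)\sum_{i=1}^{K-1}P_i-\eta n$. Summing over the $K-o(K)$ good indices gives

$$\liminf_{n\to\infty}\frac En\ge(1-o(1))\frac{D^2}{c}-\eta .$$

Divide by $\ln K$, let $K\to\infty$, and then let $\varepsilon\to0$. The resulting lower bounds are $1/c$ and $4/c$, which match Section 5.4.1 and prove Result 6. ∎
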